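\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathscr D}
\newcommand{\Om}{\underline{\Omega}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Sz}{\mathbb S}

\title{Blow Downs of Transport Twistor Space\\ via Divided Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bohr, Monard and Paternain proved that the transport twistor space of a disk of nearly constant curvature admits a holomorphic blow-down map into $\C^2$, and deduced a Newlander--Nirenberg theorem for all transport twistor spaces. We give a short proof of both results. The entire blow-down structure follows from the non-vanishing of one determinant of divided differences, which is defined on a compact set and is therefore stable under perturbation. The maps themselves come from integration along geodesics and Neumann series, without microlocal analysis.
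\end{abstract}

\section{Introduction}

The unit disk bundle of an oriented Riemannian surface carries a complex structure that degenerates along the geodesic flow. In \cite{BMP}, Bohr, Monard and Paternain resolve this degeneracy by holomorphic maps into $\C^2$ that collapse the orbits of the flow and nothing else. They do so globally for metrics near constant curvature, and locally for every metric. The purpose of this article is to prove their three main theorems by elementary means.

\subsection{Transport twistor spaces}

Let $(M,g)$ be an oriented Riemannian surface, and let $\varphi_t$ be the geodesic flow on the unit circle bundle $SM$, with generator $X$. Each tangent plane is a complex line, whose scalar multiplication we write as $\omega\cdot v$. The \emph{transport twistor space} of Bohr and Paternain \cite{BP23} is $Z=\{(x,v)\in TM\mid |v|_g\le 1\}$, together with a rank $2$ bundle $\D\subset T_\C Z$. In an oriented isothermal chart, with $g=\ee^{2\sigma}|\dd z|^2$ and $v=\mu\cdot\ee^{-\sigma}\partial_{x_1}$, this bundle is spanned by $\partial_{\bar\mu}$ and
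\begin{equation}\label{Xi}
\Xi=\ee^{-\sigma}\bigl(\mu^2\partial_z+\partial_{\bar z}+(\mu^2\sigma_z-\sigma_{\bar z})(\bar\mu\partial_{\bar\mu}-\mu\partial_\mu)\bigr).
\end{equation}
On $SM=\{|\mu|=1\}$ one has $\Xi=\mu X$, while on the interior $Z^\circ$ the bundle $\D$ defines a complex structure. A function is \emph{holomorphic} if it is smooth up to the boundary and annihilated by $\D$.

\subsubsection{Hermitian structure}
The forms
\begin{equation}\label{zeta}
\zeta_1=\ee^\sigma(\dd z-\mu^2\dd\bar z),\qquad \zeta_2=\dd\mu+\mu(\sigma_z\dd z-\sigma_{\bar z}\dd\bar z)
\end{equation}
vanish on $\D$ and are linearly independent at every point, including those with $|\mu|=1$. They are thus a frame of the annihilator of $\D$. The distinguished Hermitian metric of \cite{BMP} on $Z^\circ$ is $\Om=\ii(\zeta_1\wedge\bar\zeta_1+\zeta_2\wedge\bar\zeta_2)$. On $\C^2$ we use $\Omega_{\C^2}=\ii(\dd w\wedge\dd\bar w+\dd\xi\wedge\dd\bar\xi)$.

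\subsubsection{Holomorphic blow-down structure}\label{s_bds}
A compact surface is \emph{simple} if its boundary is strictly convex and it has neither trapped geodesics nor conjugate points. Let $M$ be simple and let $\partial_+SM$ be the set of unit vectors over $\partial M$ that do not point outwards. Place $M$ in the interior of a larger simple surface $\hat M$. Following the flow backwards identifies $\partial_+SM$ with a compact smooth surface with boundary
\[
\Gamma\subset\partial_+S\hat M,
\]
which is transversal to $X$ and meets each orbit at most once. By definition, the \emph{$C^\infty_\alpha$-structure} on $\partial_+SM$ is the smooth structure of $\Gamma$; the choice of $\hat M$ is immaterial \cite[Section~2.3]{BMP}.

\begin{Definition}[{\cite[Definition 1.1]{BMP}}]\label{def}
A map $\beta\in C^\infty(Z,\C^2)$ has a \emph{holomorphic blow-down structure} if
\begin{enumerate}[label=\rm(\roman*),itemsep=0pt]
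\item it embeds $\partial_+SM$, with the $C^\infty_\alpha$-structure, as a totally real surface;
\item it maps $Z^\circ$ biholomorphically onto an open subset of $\C^2$;
\item there is $c>0$ with $\beta^*\Omega_{\C^2}\ge c\,\Om$.
\end{enumerate}
\end{Definition}

\subsection{Main theorems}

The following are Theorems 1.2--1.4 of \cite{BMP}, the first two for disks of any admissible radius.

\subsubsection{Global blow-downs}
Write $\DD_r=\{z\in\C\mid|z|\le r\}$, $\DD=\DD_1$ and $g_\kappa=(1+\kappa|z|^2)^{-2}|\dd z|^2$. If $|\kappa|r^2<1$, then $(\DD_r,g_\kappa)$ is a geodesic ball in a hyperbolic plane, the Euclidean plane or an open hemisphere, and hence simple.

\begin{Theorem}\label{thm_model}
If $|\kappa|r^2<1$, then
\[
\beta_\kappa(z,\mu)=(w,\xi)=\left(\frac{z-\mu^2\bar z}{1+\kappa\bar z^2\mu^2},\ \mu\,\frac{1+\kappa|z|^2}{1+\kappa\bar z^2\mu^2}\right)
\]
has a holomorphic blow-down structure on the twistor space of $(\DD_r,g_\kappa)$.
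\end{Theorem}

\begin{Theorem}\label{thm_global}
Let $|\kappa|r^2<1$. For every metric $g$ in some $C^\infty$-neighbourhood of $g_\kappa$, the twistor space of $(\DD_r,g)$ admits a map with holomorphic blow-down structure.
\end{Theorem}

\subsubsection{Local blow-downs}
In the next statement a surface with boundary is first extended past its boundary, as in \cite[Section~8.3]{BMP}.

\begin{Theorem}[transport Newlander--Nirenberg theorem]\label{thm_local}
Let $Z$ be the twistor space of any oriented Riemannian surface $(M,g)$. Every $p\in Z$ has an open neighbourhood $U$ carrying a holomorphic map $\beta\colon U\to\C^2$ such that
\begin{enumerate}[label=\rm(\roman*),itemsep=0pt]
\item $\dd\beta_1\wedge\dd\beta_2$ vanishes nowhere on $U$;
\item distinct points of $U$ with the same image are joined by an orbit of the geodesic flow within $U\cap SM$.
\end{enumerate}
In particular, the holomorphic functions on $U$ separate the points of $U\setminus SM$.
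\end{Theorem}

\subsubsection{Strategy of the proof and earlier work}
Blow-down maps go back to the work of LeBrun and Mason on Zoll surfaces \cite{LM}, and further explicit examples were found in \cite{MQ,BP26}. The only proof of Theorems~\ref{thm_global} and~\ref{thm_local} that we know of is the original one. It builds $\beta$ from inverses of X-ray normal operators and shows, using the Grubb--H\"ormander theory, that these inverses vary continuously with $g$. It then controls injectivity on the non-compact space $Z^\circ$ by difference quotients for the distance of $\Om$, which requires bi-Lipschitz extensions of flow conjugacies. It also needs Whitney folds and the Riemann mapping theorem with parameters. We replace all of this by two steps.

\emph{Recognising a blow-down.} Over a simple surface, any two points of $Z$ lie above a common geodesic $\gamma$. For holomorphic $\beta$, the function $F(t,\omega)=\beta(\gamma(t),\omega\cdot\dot\gamma(t))$ is holomorphic in $\omega$ and independent of $t$ at $\omega=\pm1$. Therefore
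\[
F(t,\omega)-F(0,\omega')=t(1-\omega^2)P+(\omega-\omega')Q,
\]
with vectors $P,Q\in\C^2$ that are controlled by two derivatives of $\beta$. We show that the single condition $\det(P,Q)\neq0$ implies all of Definition~\ref{def}, and we verify it for $\beta_\kappa$. This criterion is the main new ingredient.

\emph{Perturbing the model.} It remains to find a $g$-holomorphic map near $\beta_\kappa$. We correct $\beta_\kappa$ by small fibrewise holomorphic solutions of $Xh=f$. Such a correction is suggested in \cite[Remark~3.9]{BMP}, where the necessary uniform bounds are not proved. We obtain them from the smoothing operator $W$ of Pestov and Uhlmann \cite{PU04}, which vanishes in constant curvature and, as Krishnan showed \cite{Kr}, is small nearby. The idea of producing fibrewise holomorphic solutions by inverting such a perturbation of the identity is due to Salo and Uhlmann \cite[Section~4]{SU}. We prove everything that we need about $W$.

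No result of \cite{BMP} is used. That article also studies a canonical, energy minimising choice of $\beta$. This is not part of the statements above, and we do not claim that our perturbed maps agree with it.

\subsection{Structure of the article}
Section~\ref{s_prelim} fixes notation. The criterion is proved in Section~\ref{s_crit} and applied to $\beta_\kappa$ in Section~\ref{s_model}. Section~\ref{s_transport} solves the transport equation, and Section~\ref{s_proofs} completes the proofs.

\section{Preliminaries}\label{s_prelim}

\subsection{Fibrewise Fourier analysis}\label{s_fourier}

We test for holomorphicity by the following observation from \cite{BP23}.

\begin{Lemma}\label{lem_hol}
A function $u\in C^\infty(Z)$ is holomorphic if and only if it is holomorphic on each fibre and $Xu=0$ on $SM$.
\end{Lemma}

\begin{proof}
If $\partial_{\bar\mu}u=0$, then by \eqref{Xi} the function $\Xi u$ is holomorphic in $\mu$. It thus vanishes if and only if its boundary value $\mu Xu$ does.
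\end{proof}

Let $g$ be any metric on a closed disk $N\subset\C$, not necessarily conformally Euclidean. Put $e_1=\partial_{x_1}/|\partial_{x_1}|_g$ and $e_2=\ii\cdot e_1$. Writing $v=\mu\cdot e_1$ identifies $Z$ with $N\times\DD$ and $SN$ with $N\times S^1$, where $\mu=\ee^{\ii\theta}$. In these coordinates
\[
X=\cos\theta\,(e_1+\lambda_1\partial_\theta)+\sin\theta\,(e_2+\lambda_2\partial_\theta),\qquad\lambda_j=-g(\nabla_{e_j}e_1,e_2).
\]
This gives the Guillemin--Kazhdan splitting $X=\eta_++\eta_-$ (see \cite[Section~6.1]{PSU}), where
\[
\eta_-=\ee^{-\ii\theta}\bigl(E+\tfrac12(\lambda_1+\ii\lambda_2)\partial_\theta\bigr),\qquad \eta_+=\overline{\eta_-},\qquad E=\tfrac12(e_1+\ii e_2).
\]
For a function $\phi$ on $N$ we have
\begin{equation}\label{etaminus}
2\eta_-\phi(x,v)=2\ee^{-\ii\theta}E\phi=\dd\phi(v)+\ii\,\dd\phi(\ii\cdot v).
\end{equation}
Expand $u\in C^\infty(N\times S^1)$ into modes $u_k=\tilde u_k(x)\ee^{\ii k\theta}$. The even Szeg\H{o} projection $\Sz u=\sum_{k\ge0}\tilde u_{2k}\mu^{2k}$ is a continuous map $C^\infty(N\times S^1)\to C^\infty(N\times\DD)$. It does not depend on $g$, and its values are holomorphic in $\mu$. Since $\eta_\pm$ shifts modes by $\pm1$,
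\begin{equation}\label{comm}
X\Sz u=\eta_-u_0+\sum_{k\ge0}(Xu)_{2k+1}\qquad\text{on }N\times S^1.
\end{equation}
This is a form of the Pestov--Uhlmann commutator formula \cite{PU05}.

\subsection{Simple surfaces}\label{s_simple}

We use the following textbook facts \cite[Chapter~3]{PSU}. On a simple surface $(N,g)$ the exit time $\tau\colon SN\to[0,\infty)$ is continuous. Any two points are joined by a unique geodesic, which is minimising and stays in $N^\circ$ if its endpoints lie there. For $x\in N^\circ$, the map $\exp_x$ is a diffeomorphism from an open star-shaped subset of $T_xN$ onto $N^\circ$. Finally, simplicity is an open condition on $g$.

Suppose that $g_n\to g$ in $C^\infty$ on a neighbourhood of $N$. The exit times are then uniformly bounded for large $n$, because they are distances. The flows and exponential maps converge in $C^\infty$ on compact sets, since they solve ordinary differential equations with converging coefficients. By the inverse function theorem, the maps $(x,x')\mapsto\exp_x^{-1}x'$ converge in $C^\infty(N^\circ\times N^\circ)$. On open sets, $C^\infty$-convergence always means locally uniform convergence of all derivatives.

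\section{A criterion for the blow-down structure}\label{s_crit}

For $f\in C^\infty(\DD,\C^2)$ holomorphic in the interior, define the divided difference
\[
f[\omega,\omega']=\int_0^1f'\bigl(\omega'+s(\omega-\omega')\bigr)\,\dd s,\qquad\text{so that}\quad f(\omega)-f(\omega')=(\omega-\omega')f[\omega,\omega'].
\]
Let $\hat M$ be a simple surface with twistor space $\hat Z$ and let $\beta\colon\hat Z\to\C^2$ be holomorphic. Lift $\beta$ to $S\hat M\times\DD$ by setting $\tilde\beta(x,v,\omega)=\beta(x,\omega\cdot v)$. Given
\begin{equation}\label{param}
(x,v)\in S\hat M,\qquad0\le t\le\tau(x,v),\qquad\omega,\omega'\in\DD,
\end{equation}
put
\[
F(t,\omega)=\tilde\beta(\varphi_t(x,v),\omega),\qquad G(\omega)=\int_0^1(X\tilde\beta)(\varphi_{st}(x,v),\omega)\,\dd s.
\]
Then $G$ is holomorphic and $F(t,\omega)-F(0,\omega)=tG(\omega)$. For a geodesic $\gamma$, each of the curves $(\gamma,\pm\dot\gamma)$ runs along an orbit of the flow, on which $\beta$ is constant. Hence $G(\pm1)=0$. Define
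\begin{equation}\label{PQ}
P=\tfrac12\bigl(G[\omega,-1]-G[\omega,1]\bigr),\qquad Q=F(0,\cdot)[\omega,\omega'],\qquad\Delta_\beta=\det(P,Q).
\end{equation}
These are continuous functions on the compact set \eqref{param}. We have $(1-\omega^2)P=G(\omega)$, and so
\begin{equation}\label{key}
F(t,\omega)-F(0,\omega')=t(1-\omega^2)P+(\omega-\omega')Q.
\end{equation}

\begin{Proposition}[determinant criterion]\label{prop_crit}
Suppose that $\Delta_\beta$ has no zeros. Then:
\begin{enumerate}[label=\rm(\alph*),itemsep=0pt]
\item $\dd\beta_1\wedge\dd\beta_2$ vanishes nowhere on $\hat Z$;
\item distinct points of $\hat Z$ with the same image lie on a common orbit in $S\hat M$;
\item over every simple surface $M\subset\hat M^\circ$, the map $\beta$ has a holomorphic blow-down structure.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Every point of $\hat Z$ can be written as $(x,\omega\cdot v)$ with $|v|_g=1$ and $\omega\in\ii[0,1]$. Taking $t=0$ and $\omega'=\omega$ gives
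\begin{equation}\label{infinitesimal}
X\tilde\beta=(1-\omega^2)P,\qquad\partial_\omega\tilde\beta=Q\qquad\text{at }(x,v,\omega).
\end{equation}
So the pull-back of $\dd\beta_1\wedge\dd\beta_2$ takes the value $(1-\omega^2)\Delta_\beta\ne0$ on the pair $(X,\partial_\omega)$.

(b) Given two points, join their base points by a unit speed geodesic $\gamma$ of length $t\ge0$, with arbitrary direction if $t=0$. Write the points as $(\gamma(0),\omega'\cdot\dot\gamma(0))$ and $(\gamma(t),\omega\cdot\dot\gamma(t))$. If their images agree, then \eqref{key} and the independence of $P$ and $Q$ force $\omega=\omega'$ and $t(1-\omega^2)=0$. Either $t=0$ and the points coincide, or $\omega=\omega'=\pm1$ and they lie on one orbit.

(c) We check the three conditions of Definition~\ref{def}. Condition (ii) follows from (a) and (b).

For (iii), work over an isothermal chart. The forms $\dd\beta_j$ annihilate $\D$, so $\dd\beta_j=\sum_ka_{jk}\zeta_k$ in the frame \eqref{zeta}. The matrix $(a_{jk})$ is continuous and, by (a), invertible, up to and including $|\mu|=1$. Its least singular value therefore has a positive lower bound over each compact subset of the chart. Finitely many such subsets cover $M$, which gives (iii).

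For (i), since $\beta$ is constant along orbits, we must show that $\beta|_\Gamma$ is a totally real embedding, with $\Gamma$ as in Section~\ref{s_bds}. It is injective by (b). Write $p\in\Gamma$ as $(x,\ii\cdot v)$. The map $(x,v,\omega)\mapsto(x,\omega\cdot v)$ sends $\{|\omega|=1\}$ into $S\hat M$. So by \eqref{infinitesimal} with $\omega=\ii$, the real vector space $\dd\beta(T_pS\hat M)$ contains
\[
X\tilde\beta(x,v,\ii)=2P\qquad\text{and}\qquad\partial_s|_{s=0}\,\tilde\beta(x,v,\ii\ee^{\ii s})=-Q.
\]
As $T_pS\hat M=T_p\Gamma\oplus\R X$ and $\dd\beta(X)=0$, it follows that $\dd\beta$ maps $T_p\Gamma$ isomorphically onto $\R P\oplus\R Q$. This plane is totally real, because $P,Q$ is a complex basis of $\C^2$.
\end{proof}

\section{The constant curvature models}\label{s_model}

\begin{Proposition}\label{prop_model}
If $|\kappa|r^2<1$, then $\beta_\kappa$ is holomorphic over $(\DD_r,g_\kappa)$ and $\Delta_{\beta_\kappa}$ has no zeros.
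\end{Proposition}

\begin{proof}
Put $\rho=1+\kappa|z|^2$ and write $(1,\beta_\kappa)=(p_0,p_1,p_2)/p_0$, where
\[
p_0=1+\kappa\bar z^2\mu^2,\qquad p_1=z-\bar z\mu^2,\qquad p_2=\rho\mu,\qquad0<|p_0|<2.
\]
On functions holomorphic in $\mu$, the field $\Xi$ acts as $\rho(\mu^2\partial_z+\partial_{\bar z})+\kappa(\bar z\mu^2-z)\mu\partial_\mu$. This gives $\Xi p_j=2\kappa\bar z\mu^2p_j$ for $j=0,1,2$, so $\beta_\kappa$ is holomorphic.

Let $(z_t,\mu_t)$ be an orbit of the flow, so that $|\mu_t|=1$ and $\dot z_t=\rho_t\mu_t$. Then $F(t,\omega)=\beta_\kappa(z_t,\omega\mu_t)$, that is,
\[
(1,F(t,\omega))=m(t,\omega)\,(A_t+\omega^2B_t,\ \omega)\in\C^2\times\C,
\]
where
\[
m(t,\omega)=\frac{\rho_t\mu_t}{p_0(z_t,\omega\mu_t)},\qquad A_t=\frac{\bar\mu_t}{\rho_t}(1,z_t),\qquad B_t=\frac{\mu_t\bar z_t}{\rho_t}(\kappa\bar z_t,-1).
\]
Since $F(t,1)$ is constant, so is its last entry $m(t,1)$, and hence so is $A_t+B_t$. Put $D=A_t-A_0=B_0-B_t$.

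We compute the determinant with rows $(1,F(0,\omega))$, $(1,F(t,\omega))$, $(1,F(0,\omega'))$ in two ways. Subtracting the first row from the others gives $t(1-\omega^2)(\omega'-\omega)\Delta_{\beta_\kappa}$. Alternatively, we take out the factor $m_*=m(0,\omega)m(t,\omega)m(0,\omega')$, subtract the first row from the second, and expand along the last column:
\[
m_*\det\begin{pmatrix}A_0+\omega^2B_0&\omega\\(1-\omega^2)D&0\\A_0+\omega'^2B_0&\omega'\end{pmatrix}
=m_*(1-\omega^2)(\omega'-\omega)\det(A_0-\omega\omega'B_0,\ D).
\]
Cancelling, and using continuity in $\omega$ and $\omega'$, we obtain
\[
t\,\Delta_{\beta_\kappa}=m_*\bigl(\det(A_0,A_t)+\omega\omega'\det(B_0,B_t)\bigr).
\]
Now
\[
|\det(A_0,A_t)|=\frac{|z_t-z_0|}{\rho_0\rho_t},\qquad|\det(B_0,B_t)|=|\kappa z_0z_t|\,\frac{|z_t-z_0|}{\rho_0\rho_t},\qquad|m_*|\ge\frac{\rho_0^2\rho_t}{8}.
\]
For $t>0$ we have $z_t\neq z_0$, and therefore
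\[
|\Delta_{\beta_\kappa}|\ge\frac{\rho_0}{8}\,(1-|\kappa|r^2)\,\frac{|z_t-z_0|}{t}>0.
\]
Since $|z_t-z_0|/t\to\rho_0>0$ as $t\to0$, the case $t=0$ follows by continuity, after enlarging $r$ slightly if $|z_0|=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_model}]
Apply Proposition~\ref{prop_model} on a slightly larger disk $\hat M$, and then Proposition~\ref{prop_crit}(c).
\end{proof}

\section{The transport equation near constant curvature}\label{s_transport}

Fix disks $\hat M=\DD_{r_1}$ and $N=\DD_{r_2}$ with $r_1<r_2$ and $|\kappa|r_2^2<1$, and a sequence of metrics with
\begin{equation}\label{seq}
g_n\to g_\kappa\quad\text{in $C^\infty$ on a neighbourhood of $N$.}
\end{equation}
We take $n$ so large that $\hat M$ and $N$ are simple for $g_n$, and use the coordinates of Section~\ref{s_fourier}. An index $n$ refers to the metric $g_n$; it is omitted where no confusion can arise.

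\subsection{Integration along geodesics}

For $f\in C_c^\infty(N^\circ\times S^1)$, let
\[
Rf(x,v)=-\int_0^{\tau(x,v)}f(\varphi_t(x,v))\,\dd t,
\]
where $\tau$ is the exit time from $N$. The integrand vanishes near $t=\tau$, so derivatives fall only on the integrand. Thus $Rf$ is smooth and
\begin{equation}\label{R}
XRf=f,\qquad\|Rf\|_{C^k}\le C_k\|f\|_{C^k}\quad(k\ge0).
\end{equation}
By Section~\ref{s_simple}, the constants $C_k$ do not depend on $n$. Up to a constant factor, the operator in the next lemma is the one called $W^*$ in \cite{PU04}.

\begin{Lemma}\label{lem_W}
There are kernels $k_n\to0$ in $C^\infty(N^\circ\times N^\circ)$ such that, for all $\phi\in C_c^\infty(N^\circ)$,
\[
\bigl(R(2\eta_-\phi)\bigr)_0=\phi+W\phi,\qquad\text{where}\quad W\phi(x)=\int_Nk_n(x,x')\phi(x')\,\dd{\rm vol}_{g_n}(x').
\]
\end{Lemma}

\begin{proof}
For $x\in N^\circ$, use the normal coordinate $y=t\ee^{\ii\theta}\mapsto\exp_x(y\cdot e_1)$ on $N^\circ$. Let $J(x,y)>0$ be the area density and $K(x,y)$ the Gauss curvature in this coordinate. Both are smooth in $(x,y)$, also at $y=0$. The metric is $\dd t^2+b^2\dd\theta^2$ with $b=tJ$. The Jacobi equation $\partial_t^2b+Kb=0$, with $b=0$ and $\partial_tb=1$ at $t=0$, integrates to
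\[
b=t-t^3H,\qquad H(x,y)=\int_0^1s(1-s)\,(KJ)(x,sy)\,\dd s.
\]
In particular $\partial_\theta(b^{-1})=t^3b^{-2}\partial_\theta H=bJ^{-3}\partial_\theta H$. Along a radial geodesic, \eqref{etaminus} reads $2\eta_-\phi=\partial_t\phi+\ii b^{-1}\partial_\theta\phi$, and both terms are bounded. We integrate the first term in $t$, and the second by parts in $\theta$ for fixed $t>0$. As $\phi$ has compact support, this gives
\[
\bigl(R(2\eta_-\phi)\bigr)_0(x)=-\frac1{2\pi}\iint\Bigl(\partial_t\phi+\frac{\ii}{b}\,\partial_\theta\phi\Bigr)\dd t\,\dd\theta
=\phi(x)+\frac{\ii}{2\pi}\iint\frac{\partial_\theta H}{J^3}\,\phi\;b\,\dd t\,\dd\theta.
\]
Since $b\,\dd t\,\dd\theta$ is the area element, the formula holds with
\[
k_n(x,x')=\frac{\ii}{2\pi}\,\frac{\partial_\theta H}{J^3}(x,y),\qquad y\cdot e_1=\exp_x^{-1}x'.
\]
This is smooth across the diagonal, because $\partial_\theta=y_1\partial_{y_2}-y_2\partial_{y_1}$ is a smooth vector field. By Section~\ref{s_simple}, $k_n$ converges in $C^\infty(N^\circ\times N^\circ)$ to the same expression for $g_\kappa$. In constant curvature $K$, $J$ and hence $H$ do not depend on $\theta$, so the limit is zero.
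\end{proof}

\subsection{Fibrewise holomorphic solutions}

\begin{Proposition}\label{prop_transport}
Let $f_n\to0$ in $C^\infty(N\times S^1)$, and suppose that $f_n$ has modes only in the degrees $-1,1,3,\dots$. For large $n$ there are $h_n\in C^\infty(N\times\DD)$, holomorphic in $\mu$, such that
\[
X_nh_n=f_n\quad\text{on }\hat M\times S^1\qquad\text{and}\qquad h_n\to0\quad\text{in }C^\infty(N\times\DD).
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: the lowest mode.} Write $(f_n)_{-1}=a_n\ee^{-\ii\theta}$. We solve the Cauchy--Riemann equation $E_n\psi_n=a_n$ on the base. The operators $E_n\colon H^1(N)\to L^2(N)$ converge in norm to $\rho\,\partial_{\bar z}$, where $\rho=1+\kappa|z|^2$. The limit has a bounded right inverse, given by the Cauchy transform $Ta=(\pi z)^{-1}*(1_Na/\rho)$. Hence $E_nT\to{\rm Id}$ in norm, and for large $n$ the functions $\psi_n=T(E_nT)^{-1}a_n$ are solutions with $\psi_n\to0$ in $H^1(N)$.

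The $E_n$ are uniformly elliptic, with coefficients bounded in $C^\infty$. By interior elliptic regularity, $\psi_n$ is smooth in $N^\circ$ and
\[
\|\psi_n\|_{H^{k+1}(\DD_s)}\le C_{k,s}\bigl(\|a_n\|_{H^k(N)}+\|\psi_n\|_{L^2(N)}\bigr),\qquad k\ge0,\ s<r_2,
\]
uniformly in $n$. Thus $\eta_-\psi_n=(f_n)_{-1}$ and $\psi_n\to0$ in $C^\infty(N^\circ)$. We now drop the index $n$.

\emph{Step 2: an integral equation.} Fix $\chi\in C_c^\infty(N^\circ)$ with $\chi=1$ near $\hat M$, and consider
\begin{equation}\label{inteq}
\phi+\chi W\phi=q,\qquad q=\chi\bigl(\psi-(R(\chi f))_0\bigr).
\end{equation}
By Step 1 and \eqref{R}, $q\to0$ in $C^\infty(N)$. Let $\mathcal C$ be the Banach space of continuous functions on $N$ supported in $\operatorname{supp}\chi$. By Lemma~\ref{lem_W}, $\chi W$ maps $\mathcal C$ into $\mathcal C\cap C^\infty(N)$, and its norm as a map $\mathcal C\to C^k(N)$ tends to zero for each $k$. Taking $k=0$, a Neumann series solves \eqref{inteq} for large $n$, with $\phi\to0$ in $\mathcal C$. The identity $\phi=q-\chi W\phi$ then shows that $\phi$ is smooth and that $\phi\to0$ in $C^\infty(N)$.

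\emph{Step 3: the solution.} Put
\[
u=R(\chi f+2\eta_-\phi),\qquad h=\Sz u.
\]
Then $h$ is holomorphic in $\mu$, and $h\to0$ in $C^\infty$ by \eqref{R}. Near $\hat M$, Lemma~\ref{lem_W} and \eqref{inteq} give
\[
u_0=(R(\chi f))_0+\phi+W\phi=\psi.
\]
There we also have $Xu=f+2\eta_-\phi$, where the last term has degree $-1$. So \eqref{comm} yields
\[
Xh=\eta_-\psi+\sum_{k\ge0}f_{2k+1}=f\qquad\text{on }\hat M\times S^1.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm_global} and \ref{thm_local}}\label{s_proofs}

Both theorems follow by combining Proposition~\ref{prop_crit} with the next statement.

\begin{Proposition}\label{prop_main}
Assume \eqref{seq}. For large $n$, the twistor space of $(\hat M,g_n)$ admits a holomorphic map $\beta^n$ into $\C^2$ such that $\Delta_{\beta^n}$ has no zeros.
\end{Proposition}

\begin{proof}
Regard $\beta_\kappa=(w,\xi)$ as a fixed map on $N\times\DD$. On $N\times S^1$, where $\xi\neq0$, put
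\[
f_n=X_nw,\qquad f_n'=\xi^{-1}X_n\xi.
\]
Both tend to zero in $C^\infty$, because $w$ and $\xi$ are first integrals for $g_\kappa$. The modes of $w$ have degrees $0,2,4,\dots$, those of $\xi$ have degrees $1,3,5,\dots$, and those of $\xi^{-1}=(\bar\mu+\kappa\bar z^2\mu)/\rho$ have degrees $\pm1$. So $f_n$ and $f_n'$ have modes only in the degrees $-1,1,3,\dots$. Let $h_n$ and $h_n'$ be the corresponding solutions from Proposition~\ref{prop_transport}, and set
\[
\beta^n=\bigl(w-h_n,\ \xi\,\ee^{-h_n'}\bigr).
\]
This map is holomorphic in $\mu$ and satisfies $X_n\beta^n=0$ on $\hat M\times S^1$. By Lemma~\ref{lem_hol} it is holomorphic over $(\hat M,g_n)$. Moreover, $\beta^n\to\beta_\kappa$ in $C^\infty(\hat M\times\DD)$.

Suppose that $\Delta_{\beta^n}$ has a zero $(x_n,v_n,t_n,\omega_n,\omega_n')$ for infinitely many $n$. The $t_n$ are bounded, so a subsequence of these zeros converges. The corresponding orbit segments converge uniformly to an orbit segment of $(\hat M,g_\kappa)$, possibly of length zero. By \eqref{PQ}, the vectors $P$ and $Q$ are integrals over $[0,1]^2$ and $[0,1]$ of values of $\partial_\omega X_n\tilde\beta^n$ and $\partial_\omega\tilde\beta^n$ along these segments, where $\tilde\beta^n(x,\theta,\omega)=\beta^n(x,\omega\ee^{\ii\theta})$. The integrands converge uniformly to those for $\beta_\kappa$. Hence the limit point is a zero of $\Delta_{\beta_\kappa}$, contradicting Proposition~\ref{prop_model}.
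\end{proof}

\subsection{Proof of Theorem \ref{thm_global}}

The $C^\infty$-topology is metrisable. It therefore suffices to take metrics $g_n\to g_\kappa$ on $M=\DD_r$ and to prove the conclusion for all large $n$. Choose $r<r_1<r_2$ with $|\kappa|r_2^2<1$. There is a continuous linear extension operator $C^\infty(\DD_r)\to C^\infty(\R^2)$ \cite{Se}. Applying it to the coefficients of $g_n-g_\kappa$ extends the metrics, for large $n$, in such a way that \eqref{seq} holds. For large $n$ the surface $(M,g_n)$ is simple, and the map $\beta^n$ of Proposition~\ref{prop_main} has a holomorphic blow-down structure over $M$ by Proposition~\ref{prop_crit}(c).\qed

\subsection{Proof of Theorem \ref{thm_local}}

Choose oriented coordinates centred at the base point of $p$, with $g_{jk}(0)=\delta_{jk}$. The metrics $g_n=g_{jk}(x/n)\,\dd x^j\dd x^k$ converge to the Euclidean metric in $C^\infty(\DD_3)$. Apply Proposition~\ref{prop_main} with $\kappa=0$, $\hat M=\DD$ and $N=\DD_2$, and fix a large $n$. Let $U$ be the part of $Z$ over $\{|x|<1/n\}$ and put
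\[
\beta(x,v)=\beta^n(nx,v).
\]
The dilation $x\mapsto nx$ pulls $g_n$ back to $n^2g$. Hence $(x,v)\mapsto(nx,v)$ is a diffeomorphism from $U$ onto the twistor space of $(\DD^\circ,g_n)$, which is complex linear on fibres and takes orbits to orbits. By Lemma~\ref{lem_hol}, $\beta$ is holomorphic. Assertion (i) follows from Proposition~\ref{prop_crit}(a). Assertion (ii) follows from Proposition~\ref{prop_crit}(b), since a geodesic of $(\DD,g_n)$ with interior endpoints stays in the interior. In particular, the two components of $\beta$ separate the points of $U\setminus SM$.\qed

\end{document}
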